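\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ot}{\mathcal{O}}
\newcommand{\Pd}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\Lv}{\Lambda^{\mathrm{vert}}}

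\title{Bridgeland stability conditions and the fibres of the Albanese morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the stability manifold of a smooth projective variety is homotopy equivalent to an open subset of the space of stability conditions on its Albanese fibres. For a constant family of categories over any base with finite Albanese morphism, we identify this open subset with the whole stability manifold of the fibre.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A holomorphic triple on a variety $S$ is a morphism $E_1\to E_2$ of coherent sheaves \cite{BGP}, that is, a family of representations of the quiver $A_2$ parametrised by $S$. Mart\'inez-Romero, Rinc\'on-Hidalgo and R\"uffer \cite{MRR} showed that the stability manifold of triples on an elliptic curve is connected of dimension four. They obtained the same result in higher genus under a conjectural support property. Their classification starts from the triples supported at a point. We show that objects supported over points control the homotopy type of the stability manifold for any fibre, any family, and any base with finite Albanese morphism.

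Stability conditions form a complex manifold \cite{Br}, which is non-empty for every smooth projective variety \cite{Li,Ch} and can be disconnected \cite{No,OY}. For varieties with a map to an abelian variety, the following is known.
\begin{itemize}
\item If the Albanese morphism is finite, skyscraper sheaves are always stable. For surfaces the stability manifold is then contractible \cite{FLZ,Re}.
\item Stability conditions restrict to the objects supported on Albanese fibres. Over a curve of positive genus, they are determined by these restrictions and the central charge \cite{LMPSZ}.
\item The stability manifold of a surface fibred over such a curve is contractible if the fibration is smooth or has integral fibres of genus one \cite{DV}.
\end{itemize}

Let $f\colon X\to S$ be a morphism of smooth complex projective varieties, where $S$ has finite Albanese morphism. For instance, $X$ may be arbitrary and $f$ its Albanese morphism. We do not assume that $f$ is flat or surjective. Let $\D\subseteq D^b(X)$ be an $S$-linear admissible subcategory, for example $D^b(X)$ itself, and let $\Lambda=\N(\D)$ be its numerical Grothendieck group. We set
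\begin{equation}\label{eq:vert}
\begin{aligned}
\D_0&\coloneqq\{E\in\D\mid f(\operatorname{Supp}E)\text{ is finite}\},\\
\Lv&\coloneqq\{\lambda\in\Lambda\mid [G]\cdot\lambda=\rk(G)\lambda\text{ for all vector bundles $G$ on $S$}\}.
\end{aligned}
\end{equation}

Our first step is to deform every stability condition on $\D$ towards the large volume limit of the base, without changing it on $\D_0$ (Proposition \ref{flow}). We then show that a stability condition is determined by its central charge and its restriction to $\D_0$, for a base of any dimension (Proposition \ref{unique}). The key estimate is Proposition \ref{small}: along this deformation, any change of the central charge that vanishes on $\Lv$ becomes arbitrarily small. Together these give our main theorem.

\begin{theorem}[Theorem \ref{main}]\label{introA}
The restriction map
\[\res\colon\Stab_\Lambda(\D)\to\Stab_{\Lv}(\D_0)\]
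is a submersion whose non-empty fibres are contractible. It is a homotopy equivalence onto its image, which is open.
\end{theorem}

Next we determine the image for constant families. Let $\C\subseteq D^b(Y)$ be admissible, with numerical lattice $\Lambda$, and let $\C_S\subseteq D^b(Y\times S)$ be its base change. On $\C_S$ we use the K\"unneth lattice $\Lambda_S$, which is rationally $\N(S)\otimes\Lambda$.

\begin{theorem}[Theorem \ref{kunneth}]\label{introB}
If $S$ has finite Albanese morphism, then restriction to a fibre is a surjective Serre fibration and a homotopy equivalence
\[\Stab_{\Lambda_S}(\C_S)\longrightarrow\Stab_\Lambda(\C).\]
\end{theorem}

In particular, holomorphic triples, chains and all Dynkin quiver sheaves over such a base have a contractible stability manifold, in every dimension (Corollary \ref{triples}). A twisted version covers the Albanese morphism of every variety with numerically trivial canonical class (Corollary \ref{twisted}).

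The results have two limits. We do not determine the image of $\res$ for a general family. Also, $\Lv$ can be larger than the lattice spanned by $\D_0$, which is why Theorem \ref{introB} uses $\Lambda_S$. For $\Lambda=\N(\C)$, this choice gives the usual numerical stability manifold whenever $\N(\C_S)_\Q$ is spanned by exterior products, for instance when $\C$ has a full exceptional collection.

Section 2 collects the background. Section 3 constructs pre-stability conditions on $\C_S$, and Section 4 studies arbitrary stability conditions on $\D$. The estimates on the support property are in Section 5, and the theorems are proved in Section 6.

\section{Preliminaries}

\subsection{Review of linear categories}

Varieties are smooth and projective over $\Co$, and functors are derived. A category is \emph{geometric} if it is an admissible subcategory of some $D^b(X)$. Given $f\colon X\to S$, we write $E\otimes G$ for $E\otimes f^*G$. A subcategory $\D$ is \emph{$S$-linear} if it is preserved by $-\otimes G$ for all $G\in D^b(S)$.

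We use base change of such categories as in \cite{Ku}. If $i\colon T\hookrightarrow S$ is a general very ample divisor, then $f^{-1}(T)$ is smooth, possibly empty or disconnected. There is then a $T$-linear geometric category $\D_T$ with adjoint functors $i^*\colon\D\to\D_T$ and $i_*\colon\D_T\to\D$.

\subsection{Review of Bridgeland stability conditions}

A \emph{numerical lattice} for $\D$ is a homomorphism $v\colon K(\D)\to\Lambda$ to a free abelian group of finite rank that factors through $\N(\D)$. It need not be surjective. A \emph{pre-stability condition} $\sigma=(Z,\Pd)$ consists of a slicing $\Pd$ and a compatible central charge $Z$ \cite{Br}.

Suppose $E$ has Harder--Narasimhan (HN) factors $E_j$ of phases $\phi_j$. We write $\phi^\pm_\sigma(E)$ for the extreme phases, and set
\[m^u_\sigma(E)\coloneqq\sum_j|Z(E_j)|e^{u\phi_j}\quad(u\in\R),\qquad m_\sigma\coloneqq m^0_\sigma.\]
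These masses are additive on direct sums. A triangle $E'\to E\to E''$ gives
\[m^u_\sigma(E)\le m^u_\sigma(E')+m^u_\sigma(E'')\]
by \cite{Ik}. Indeed, let $H^0_\psi$ denote cohomology in the heart $\Pd(\psi,\psi+1]$. Up to a positive constant, $m^u_\sigma(E)$ equals $\int e^{u\psi}\,\Im\big(e^{-i\pi\psi}Z(H^0_\psi E)\big)\,d\psi$, and the integrand is subadditive.

We call $\sigma$ a \emph{stability condition} if $Z\in\Hom(\Lambda,\Co)$ and the \emph{support property} $\|v(E)\|\le C\,m_\sigma(E)$ holds for some $C$ and all $E$. Stability conditions form a complex manifold $\Stab_\Lambda(\D)$, on which $\sigma\mapsto Z$ is a local isomorphism. For a fixed object, stability is an open condition and semistability a closed one \cite[Proposition 3.3]{BM}. We put
\[d(\sigma,\tau)\coloneqq\sup_{E\ne0}|\phi^\pm_\sigma(E)-\phi^\pm_\tau(E)|,\qquad \|W\|_\sigma\coloneqq\sup_{E\ne0}\frac{|W(E)|}{m_\sigma(E)}.\]
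We let $\dist(\sigma,\tau)$ be the maximum of $d(\sigma,\tau)$ and $\sup_E|\log(m_\sigma(E)/m_\tau(E))|$. It tends to $0$ as $\tau\to\sigma$ \cite[Proposition 8.1]{Br}.

\begin{theorem}[{\cite[Theorem 7.1]{Br}, \cite[Appendix B]{BM}}]\label{deform}
Let $\sigma=(Z,\Pd)\in\Stab_\Lambda(\D)$ and $0<\epsilon<1/8$. The central charge map has a continuous section through $\sigma$ over $\{Z+W\mid\|W\|_\sigma<\sin(\pi\epsilon)\}$. Its values $\tau$ satisfy $d(\sigma,\tau)<\epsilon$.
\end{theorem}

\begin{lemma}\label{paths}
Let $Z_t$, $t\ge0$, be a smooth path in $\Hom(\Lambda,\Co)$ that lifts to a path of stability conditions $\sigma_t$ over $[0,t_0)$.
\begin{enumerate}
\item If $\|\dot Z_t\|_{\sigma_t}\le c$ for all $t$, then $\dist(\sigma_t,\sigma_{t'})\le c|t-t'|$.
\item Suppose $\Re(\dot Z_t(F)/Z_t(F))\ge0$ for all $t$ and all $\sigma_t$-stable $F$. Then every $m_{\sigma_t}(E)$ is non-decreasing, and the lift extends beyond $t_0$.
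\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_j$ be the stable factors of the HN-factors of $E$ at time $t$. They remain stable at time $t+h$ for small $|h|$. So the phases of $E$ at that time lie between those of the $F_j$, and $m_{\sigma_{t+h}}(E)\le\sum_j|Z_{t+h}(F_j)|$. These bounds are attained at $h=0$. They therefore bound the one-sided Dini derivatives of the continuous functions $\phi^\pm_{\sigma_t}(E)$ and $\log m_{\sigma_t}(E)$. Using both signs of $h$ gives (1), and using $h<0$ gives the monotonicity in (2).

Monotonicity implies that the support property holds with one constant on $[0,t_0)$. Theorem \ref{deform}, applied at a time close to $t_0$, extends the lift.
\end{proof}

For two slicings, vanishing of morphisms shows that
\begin{equation}\label{eq:swap}
\Pd_2(\phi)\subseteq\Pd_1[\phi-\alpha,\phi+\beta]\ \text{ for all }\phi\quad\Longrightarrow\quad\Pd_1(\phi)\subseteq\Pd_2[\phi-\beta,\phi+\alpha]\ \text{ for all }\phi.
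\end{equation}
The next lemma is a variant of \cite[Lemma 6.4]{Br} and \cite[Section 2.2]{LMPSZ}.

\begin{lemma}\label{gap}
Let $(Z,\Pd_1)$ and $(Z,\Pd_2)$ be pre-stability conditions with $\Pd_2(\phi)\subseteq\Pd_1[\phi-\alpha,\phi+\beta]$ for all $\phi$. If $0\le\alpha\le1$ and $\alpha+2\beta\le3$, then $\Pd_1=\Pd_2$.
\end{lemma}

\begin{proof}
Put $c=1-\alpha$. Given $E\in\Pd_2(\phi)$, take the triangle $E'\to E\to E''$ with $E'\in\Pd_1(>\phi+c)$ and $E''\in\Pd_1(\le\phi+c)$. By \eqref{eq:swap} we have $E''[-1]\in\Pd_2(\le\phi)$, and so
\[E'\in\Pd_1(\phi+c,\phi+\beta]\cap\Pd_2(\phi+c-\beta,\phi].\]
These two intervals have length at most $1$ and are disjoint modulo $2$. Considering $Z(E')$ gives $E'=0$, so $\Pd_2(\phi)\subseteq\Pd_1(\le\phi+1-\alpha)$.

The hypothesis therefore holds with $\alpha=\beta=1$, for both orders of the slicings. Applying the argument again gives $\Pd_1(\le\phi)=\Pd_2(\le\phi)$ for all $\phi$.
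\end{proof}

\begin{theorem}[{\cite[Theorem 2.1.2 and Section 2.2]{Po}}]\label{induce}
Let $\Phi\colon\D'\to\D$ be a Fourier--Mukai functor between geometric categories, with adjoints $\Phi^L$ and $\Phi^R$. Assume that its extension to quasi-coherent complexes detects whether an object is zero and whether it is bounded coherent. Let $(Z,\Pd)$ be a pre-stability condition on $\D$ with
\[\Phi\Phi^L\Pd(\phi)\subseteq\Pd(\ge\phi)\ \text{ for all }\phi,\quad\text{or equivalently}\quad\Phi\Phi^R\Pd(\phi)\subseteq\Pd(\le\phi)\ \text{ for all }\phi.\]
Then $Z\circ\Phi$ and the categories $\Phi^{-1}\Pd(\phi)$ form a pre-stability condition on $\D'$.
\end{theorem}

We say that this pre-stability condition is \emph{induced} by $\Phi$. The functor $\Phi$ then preserves HN-filtrations. The first assumption holds for push-forward along a closed embedding, pull-back along a finite flat surjection, and tensor product with a non-zero vector bundle.

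\section{Bridgeland stability conditions on \texorpdfstring{$\C_S$}{C\_S}}

In this section $S$ is any variety. Let $\C$ be geometric with numerical lattice $(\Lambda,v)$, and let $p_*\colon\C_S\to\C$ be the push-forward. We fix $\sigma_\C=(Z_\C,\Pd_\C)\in\Stab_\Lambda(\C)$.

\begin{definition}
The \emph{K\"unneth lattice} of $\C_S$ is the $\N(S)$-module
\[\Lambda_S\coloneqq\Hom(\N(S),\Lambda),\qquad v_S(E)(G)\coloneqq v(p_*(E\otimes G)).\]
A pre-stability condition $(Z,\Pd)$ on $\C_S$ \emph{restricts to} $\sigma_\C$ if, for every $s\in S$, the functor $F\mapsto F\boxtimes\Ot_s$ preserves central charges and maps each $\Pd_\C(\phi)$ into $\Pd(\phi)$.
\end{definition}

\subsection{The projective line}

Liu \cite{Liu} constructed stability conditions on products with a curve by tilting, starting from a rational central charge. We need all central charges and a larger lattice, so we deform a glued stability condition instead.

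For $E\in\C_{\PP^1}$ put $E_0=p_*E$ and $E_1=p_*(E(-1))$, and let $E|_s\in\C$ be the fibre at $s$. There is a triangle
\begin{equation}\label{eq:beil}
E_1\boxtimes\Ot(-1)\to E_0\boxtimes\Ot\to E.
\end{equation}
We use the lattice $(v(E_0),v(E_1))\in\Lambda^2$ and the central charges
\[Z_t(E)\coloneqq(\tfrac12-it)Z_\C(E_0)+(\tfrac12+it)Z_\C(E_1)=Z_0(E)-itZ_\C(E|_s).\]
The functor $\Phi(E)=(E_0,E_1)$ satisfies $\Phi\Phi^L(F,F')=(F\oplus F'^{\oplus2},F')$. By \eqref{eq:beil} and Theorem \ref{induce}, we get a stability condition $\sigma_0=(Z_0,\Pd_0)$ with $\Pd_0(\phi)=\{E\mid E_0,E_1\in\Pd_\C(\phi)\}$.

\begin{proposition}\label{line}
The path $Z_t$ lifts to stability conditions $\sigma_t=(Z_t,\Pd_t)$ for all $t\ge0$. They restrict to $\sigma_\C$ and depend continuously on $(\sigma_\C,t)$. Moreover,
\begin{equation}\label{eq:masslb}
m_{\sigma_t}(E)\ge m_{\sigma_0}(E)=\tfrac12\big(m_{\sigma_\C}(E_0)+m_{\sigma_\C}(E_1)\big).
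\end{equation}
\end{proposition}

\begin{proof}
Put $\theta=\arctan(2t)/\pi\in[0,\frac12)$. Consider the following condition, required for all $\phi$, all $F\in\Pd_\C(\phi)$ and all $s\in\PP^1$:
\[F\boxtimes\Ot\in\Pd_t(\phi-\theta),\qquad F\boxtimes\Ot_s\in\Pd_t(\phi),\qquad F\boxtimes\Ot(-1)[1]\in\Pd_t(\phi+\theta).\tag{$*$}\]
It holds at $t=0$.

\textbf{Step 1: consequences of $(*)$.} The triangles $\Ot\to\Ot(1)\to\Ot_s$ and $\Ot_s\to\Ot(-2)[1]\to\Ot(-1)[1]$ give
\[F\boxtimes\Ot(1)\in\Pd_t(\ge\phi-\theta),\qquad F\boxtimes\Ot(-2)[1]\in\Pd_t(\le\phi+\theta).\]
For $j=0,1$, adjunction gives
\begin{align*}
\Hom(F,E_j)&=\Hom(F\boxtimes\Ot(j),E),&\Hom(E_j,F)&=\Hom(E,F\boxtimes\Ot(j-2)[1]),\\
\Hom(F,E|_s[-1])&=\Hom(F\boxtimes\Ot_s,E),&\Hom(E|_s,F)&=\Hom(E,F\boxtimes\Ot_s).
\end{align*}
Hence every $E\in\Pd_t(\psi)$ satisfies
\begin{equation}\label{eq:window}
E_0,E_1\in\Pd_\C[\psi-\theta,\psi+\theta],\qquad E|_s\in\Pd_\C[\psi,\psi+1].
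\end{equation}

\textbf{Step 2: closedness.} Suppose the lift exists and satisfies $(*)$ on $[0,t_0)$. For stable $E$, \eqref{eq:window} gives
\[\Re\big(\dot Z_t(E)/Z_t(E)\big)=\Im\big(Z_\C(E|_s)/Z_t(E)\big)\ge0.\]
By Lemma \ref{paths}, \eqref{eq:masslb} holds and the lift extends beyond $t_0$. Semistability is closed, so $(*)$ holds at $t_0$.

\textbf{Step 3: openness.} Suppose $(*)$ holds at $t$. Choose $\epsilon>0$ with $\theta+2\epsilon<\frac12$, and let $t'>t$ satisfy $d(\sigma_t,\sigma_{t'})<\epsilon$. Let $E$ be one of the three objects in $(*)$, and let $\psi$ be its phase at time $t$.

Assume that $E$ is not $\sigma_{t'}$-semistable. Let $E'$ be its first HN-factor, with triangle $E'\to E\to E''$. Then $E',E''\in\Pd_t(\psi-2\epsilon,\psi+2\epsilon)$ and
\begin{equation}\label{eq:destab}
\Im\big(Z_{t'}(E')/Z_{t'}(E)\big)>0.
\end{equation}
By \eqref{eq:window}, each $E'_j\to E_j\to E''_j$ is a short exact sequence in the heart $\Pd_\C(\psi-\frac12,\psi+\frac12]$. Each $E_j$ is $0$ or $F$. In the first case $E'_j=0$. In the second, the semistability of $F$ gives $\Im(Z_\C(E'_j)/Z_\C(F))\le0$. This contradicts \eqref{eq:destab} if $E$ is $F\boxtimes\Ot$ or $F\boxtimes\Ot(-1)[1]$.

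Now let $E=F\boxtimes\Ot_s$, so that $\psi=\phi$, and choose $s'\ne s$. Then $E''|_{s'}\cong E'|_{s'}[1]$, so \eqref{eq:window} forces $E'|_{s'}\in\Pd_\C(\phi-2\epsilon,\phi+2\epsilon)$. Thus
\[\Im\frac{Z_{t'}(E')}{Z_{t'}(E)}=\Im\frac{Z_\C(E'_0)+Z_\C(E'_1)}{2Z_\C(F)}-t'\,\Re\frac{Z_\C(E'|_{s'})}{Z_\C(F)}\le0,\]
which is again a contradiction. The phases in $(*)$ are determined by continuity.

So the lift exists and satisfies $(*)$ for all $t\ge0$. It is an integral curve of the vector field on $\Stab_{\Lambda^2}(\C_{\PP^1})$ given by $\dot Z(E)=-iZ(E\otimes\Ot_s)$. Its initial point depends continuously on $\sigma_\C$, which gives the continuity statement.
\end{proof}

\begin{lemma}\label{linetwist}
Let $k\ge1$ and $0<\epsilon<1/8$. If $2k/t<\sin(\pi\epsilon)$, then $\Pd_t(\phi)\otimes\Ot(-k)\subseteq\Pd_t[\phi-\epsilon,\phi]$.
\end{lemma}

\begin{proof}
The object $E(k)$ is an iterated extension of $E$ and $k$ copies of $E|_s\boxtimes\Ot_s$. Put $\Pd'(\phi)=\Pd_t(\phi)\otimes\Ot(-k)$. Then $\Pd_t(\phi)\subseteq\Pd'[\phi,\phi+1]$ by \eqref{eq:window}, and $\Pd'$ has central charge $Z'(E)=Z_t(E)+kZ_\C(E|_s)$.

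By \eqref{eq:masslb},
\[t|Z_\C(E|_s)|=|Z_t(E)-Z_0(E)|\le2m_{\sigma_t}(E).\]
So Theorem \ref{deform} gives a stability condition $(Z',\Pd'')$ within distance $\epsilon$ of $\sigma_t$. We have $\Pd''(\phi)\subseteq\Pd'[\phi-\epsilon,\phi+1+\epsilon]$, so $\Pd'=\Pd''$ by Lemma \ref{gap}. This gives the lower bound. The upper bound follows from \eqref{eq:swap}.
\end{proof}

\subsection{Constructing pre-stability conditions over an arbitrary base}

We follow Li's passage from $(\PP^1)^r$ to $\PP^r$ and then to its subvarieties \cite{Li}. Let $q\colon(\PP^1)^r\to\PP^r$ be the quotient by the symmetric group. By \cite[Section 4]{Li}, the structure sheaf of $(\PP^1)^r\times_{\PP^r}(\PP^1)^r$ has a finite filtration of the following form. Each factor is a line bundle $\Ot(-a_1,\dots,-a_r)$, with all $a_j\ge0$, on the graph of a permutation.

\begin{proposition}\label{lift}
There is a pre-stability condition $\sigma$ on $\C_S$, with central charge in $\Hom(\Lambda_S,\Co)$, that restricts to $\sigma_\C$.
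\end{proposition}

\begin{proof}
Choose an embedding $\iota\colon S\hookrightarrow\PP^r$ and a finite resolution $\dots\to U_2\to U_1\to\Ot\to\Ot_S$. Here each $U_j$ is a sum of line bundles $\Ot(-k)$ with $1\le k\le k_0$, for some $k_0$.

Apply Proposition \ref{line} $r$ times with the same $t$. This gives a continuous path $\tau_t$ of stability conditions on $\C_{(\PP^1)^r}$. The central charges of all $\tau_t$ are invariant under permutations, and so is $\tau_0$ itself. By uniqueness of path lifting, every $\tau_t$ is invariant.

Hence Lemma \ref{linetwist}, which applies to the last factor, holds for every factor. Fix $t$ so large that it holds for all $k\le k_0$ with some $\epsilon\le1/r$, and let $\mathcal Q$ be the slicing of $\tau_t$. The filtration above gives $q^*q_*\mathcal Q(\phi)\subseteq\mathcal Q(\le\phi)$. So $q^*$ induces a slicing $\mathcal Q'$ on $\C_{\PP^r}$.

Since $q^*\Ot(1)=\Ot(1,\dots,1)$, we have $\mathcal Q'(\phi)\otimes U_j\subseteq\mathcal Q'(\ge\phi-1)$. The resolution then gives $\iota_*\iota^*\mathcal Q'(\phi)\subseteq\mathcal Q'(\ge\phi)$. So $\iota_*$ induces a pre-stability condition on $\C_S$. Let $\sigma$ be obtained from it by dividing the central charge by $r!$.

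The object $q^*\iota_*(F\boxtimes\Ot_s)$ is an iterated extension of $r!$ objects $F\boxtimes\Ot_x$, so $\sigma$ restricts to $\sigma_\C$. Its central charge is a linear combination of the functions $Z_\C(p_*(E\otimes\iota^*q_*\Ot(-e)))$ with $e\in\{0,1\}^r$. It therefore factors through $\Lambda_S$.
\end{proof}

\section{The stability manifold \texorpdfstring{$\Stab_\Lambda(\D)$}{Stab(D)}}

From now on $S$ has dimension $n\ge1$, and $S\to A$ is a finite morphism to an abelian variety of dimension $g$. We fix a symmetric very ample line bundle $L$ on $A$ whose pull-back to $S$, also written $L$, is very ample.

Let $\D\subseteq D^b(X)$ be an $S$-linear geometric category. Let $(\Lambda,v)$ be a numerical lattice that is an $\N(S)$-module with $v(E\otimes G)=[G]\cdot v(E)$. Both $\N(\D)$ and K\"unneth lattices are of this kind. We define $\D_0$ and $\Lv$ by \eqref{eq:vert}; then $v(\D_0)\subseteq\Lv$. The operator $H\coloneqq\log[L]$ on $\Lambda_\Q$ satisfies $H^{n+1}=0$ and kills $\Lv$.

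\subsection{Restriction to the fibres}

The next two lemmas are versions of the openness and invariance results of \cite[Section 3.5]{AP} and \cite[Theorem 3.5.1]{Po}. We prove them using masses, so that they apply to every geometric category.

\begin{lemma}\label{family}
Let $\sigma=(Z,\Pd)\in\Stab_\Lambda(\D)$, let $\Gamma$ be a curve, and let $\Psi\colon D^b(\Gamma)\to\D$ be a Fourier--Mukai functor. If $\Psi(\Ot_a)\in\Pd(\phi)$ for one point $a$, then $\Psi(\Ot_b)\in\Pd(\phi)$ for all but countably many $b\in\Gamma$.
\end{lemma}

\begin{proof}
Let $h$ be the genus of $\Gamma$. Fix $u$ and put $\mu=m^u_\sigma\circ\Psi$. Every $\Ot_b$ is a summand of the cone of a map $\Ot(-(2h+1)a)\to\Ot$. So $\mu(\Ot_b)$ is bounded independently of $b$.

Let $B$ and $B'$ be effective divisors of the same degree. By Riemann--Roch, $B+ha\sim B'+B''$ with $B''$ effective of degree $h$. We compare in turn
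\[\Ot_B,\quad\Ot(B),\quad\Ot(B+ha),\quad\Ot(B'),\quad\Ot_{B'}.\]
This gives $\mu(\Ot_B)\le\mu(\Ot_{B'})+c$, with $c$ independent of $B$ and $B'$.

For distinct points $b_1,\dots,b_k$ we obtain $\sum_j\mu(\Ot_{b_j})\le k\mu(\Ot_a)+c$. Hence $\mu(\Ot_b)\le\mu(\Ot_a)$ outside a countable set.

Let $b$ satisfy this inequality for $u=1$ and for $u=-1$. Let the HN-factors of $\Psi(\Ot_b)$ have masses $m_j$ and phases $\phi_j$. Then
\[\sum_jm_j\cosh(\phi_j-\phi)\le|Z(\Psi\Ot_a)|=|Z(\Psi\Ot_b)|\le\sum_jm_j,\]
so $\phi_j=\phi$ for all $j$.
\end{proof}

\begin{lemma}\label{rigid}
Let $\sigma=(Z,\Pd)\in\Stab_\Lambda(\D)$. Let $\C$ be geometric, $T$ a connected variety, and $\Phi\colon\C_T\to\D$ a Fourier--Mukai functor. Suppose that
\[\Pd_a(\phi)\coloneqq\{F\in\C\mid\Phi(F\boxtimes\Ot_a)\in\Pd(\phi)\}\]
defines a slicing for every $a\in T$. Then $\Pd_a$ does not depend on $a$.
\end{lemma}

\begin{proof}
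Let $F\in\Pd_a(\phi)$ have HN-factors $F_j\in\Pd_b(\phi_j)$. Apply Lemma \ref{family} on the normalisation of an irreducible curve through $a$ and $b$. We find a point $c$ with $F\in\Pd_c(\phi)$ and $F_j\in\Pd_c(\phi_j)$ for all $j$. By uniqueness of HN-filtrations for $\Pd_c$, there is only one factor, and it has phase $\phi$.
\end{proof}

\begin{corollary}[{cf.\ \cite[Proposition 3.1]{LMPSZ}}]\label{restrict}
Every $\sigma\in\Stab_\Lambda(\D)$ is invariant under $\Pic^0(A)$ and restricts to $\D_0$. The resulting map $\res\colon\Stab_\Lambda(\D)\to\Stab_{\Lv}(\D_0)$ is a submersion. It is constant along any path on which $Z|_{\Lv}$ is constant.
\end{corollary}

\begin{proof}
Invariance is Lemma \ref{rigid} for the Poincar\'e bundle. If $E\in\D_0$, then $E\otimes P\cong E$ for all $P\in\Pic^0(A)$, so the same holds for its HN-factors. Objects with this property are supported over finitely many points of $A$ \cite[Lemma 3.3]{LMPSZ}. Thus the HN-factors lie in $\D_0$.

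Restriction does not increase $d$, and on central charges it is the linear surjection $\Hom(\Lambda,\Co)\to\Hom(\Lv,\Co)$. The remaining statements follow.
\end{proof}

\subsection{Rational twists}

Rational twists of stability conditions on abelian varieties appear in \cite{Po2}. For $x=k/\ell^2\in\Q$ put $V_x\coloneqq[\ell]_*L^k$, where $[\ell]$ is multiplication by $\ell$ on $A$. This bundle has rank $\ell^{2g}$, has dual $V_{-x}$, and acts on $\Lambda_\Q$ as $\ell^{2g}e^{xH}$.

We use three standard facts:
\begin{itemize}
\item $[\ell]_*\Ot$ is a sum of line bundles in $\Pic^0(A)$;
\item $[\ell]^*$ is surjective on $\Pic^0(A)$;
\item $[\ell]^*[\ell]_*L^k$ is a sum of translates of $L^k$.
\end{itemize}
By the projection formula, replacing $(k,\ell)$ by $(kj^2,\ell j)$ replaces $V_x$ by a sum of $\Pic^0$-twists of $V_x$. Likewise, for a common $\ell$, the bundle $V_x\otimes V_y$ is a sum of $\Pic^0$-twists of $V_{x+y}$.

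By Corollary \ref{restrict} and Theorem \ref{induce}, each $\sigma=(Z,\Pd)$ therefore gives a stability condition
\[\sigma^x\coloneqq(Z\circ e^{xH},\Pd^x),\qquad\Pd^x(\phi)\coloneqq\{E\mid E\otimes V_x\in\Pd(\phi)\}.\]
It does not depend on the choice of $(k,\ell)$. We have $(\sigma^x)^y=\sigma^{x+y}$ and $\dist(\sigma^x,\tau^x)\le\dist(\sigma,\tau)$.

The next lemma is the Bayer property of \cite{Li} for rational twists. Its proof is an argument from generic vanishing theory.

\begin{lemma}\label{bayer}
If $x>0$, then $\Pd(\phi)\otimes V_x\subseteq\Pd(\ge\phi)$.
\end{lemma}

\begin{proof}
Let $E\in\Pd(\phi)$ and $F\in\Pd(<\phi)$, and let $K$ be the push-forward of $R\mathcal Hom(E,F)$ to $A$. By Corollary \ref{restrict}, $H^{\le0}(A,K\otimes P)=0$ for all $P\in\Pic^0(A)$. So the Fourier--Mukai transform $\widehat K$ is locally a complex of vector bundles in degrees $\ge1$.

Every $V_x^\vee\otimes P$ has cohomology only in degree $g$. By Mukai's inversion theorem \cite{Mu}, $V_x^\vee$ is the transform of a vector bundle $M$ on the dual variety $\widehat A$. Hence
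\[\Hom(E\otimes V_x,F)=H^0(A,K\otimes V_x^\vee)=H^0(\widehat A,\widehat K\otimes M)=0.\qedhere\]
\end{proof}

It is not obvious that $\sigma^x$ lies in the same connected component as $\sigma$. The following proof is modelled on the continuity of cohomological rank functions \cite{JP}.

\begin{proposition}\label{cont}
For small real $x$, let $\sigma_x$ be the deformation of $\sigma$ with central charge $Z\circ e^{xH}$. There is $\delta>0$ such that $\sigma^x=\sigma_x$ for all rational $x$ with $|x|\le\delta$.
\end{proposition}

\begin{proof}
Choose $\delta\le1$ such that $\sigma_x$ exists for $|x|\le\delta$, and put $I=\Q\cap[-\delta,\delta]$. The stability conditions $\tau_x\coloneqq(\sigma_{-x})^x$, for $x\in I$, all have central charge $Z$. They satisfy the support property with a common constant. Fix $E$ and $u$, and consider
\[\mu_u(x)\coloneqq m^u_{\tau_x}(E)=\ell^{-2g}\,m^u_{\sigma_{-x}}(E\otimes V_x).\]

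\textbf{Step 1: $\mu_u$ is bounded and Lipschitz on $I$.} The bundle $G=\bigoplus_{j=0}^gL^j$ generates $D^b(A)$. So the structure sheaf of the diagonal is a summand of a finite iterated extension of shifts of $G^\vee\boxtimes G$. Hence, for every coherent sheaf $Q$ on $A$,
\[m^u_{\sigma_{-x}}(E\otimes Q)\le C\dim\operatorname{Ext}^*(G,Q),\]
where $C$ is independent of $Q$ and $x$.

For $Q=V_x$, this dimension is $\sum_jh^*(A,L^{k-j\ell^2})=O(\ell^{2g})$. So $\mu_u$ is bounded.

A smooth divisor $\Theta\in|L|$ gives an inclusion $V_x\subseteq V_{x+1/\ell^2}$ with quotient $Q=[\ell]_*(L^{k+1}|_\Theta)$. For this $Q$ the dimension is
\[\sum_jh^*(\Theta,L^{k+1-j\ell^2})=O(\ell^{2g-2}).\]
By Lemma \ref{paths}, replacing $\sigma_{-x}$ by $\sigma_{-x-1/\ell^2}$ multiplies $m^u$ by $1+O(\ell^{-2})$. So $|\mu_u(x+1/\ell^2)-\mu_u(x)|=O(\ell^{-2})$, uniformly in $k$ and $\ell$. Any two points of $I$ have a common square denominator, so $\mu_u$ is Lipschitz.

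\textbf{Step 2: $\mu_u$ takes finitely many values.} By the bound on $\mu_0$ and the support property, the classes of the $\tau_x$-HN-factors of $E$ lie in a finite set independent of $x$. So their masses are bounded away from $0$, and their number is bounded. Their phases are determined modulo $2$ by their classes, and are bounded because $\mu_1$ and $\mu_{-1}$ are.

A Lipschitz function on $I$ with finitely many values is constant. Thus $m^u_{\tau_x}(E)=m^u_\sigma(E)$ for all $E$ and $u$. These numbers determine the HN-phases of $E$, so $\tau_x=\sigma$. Equivalently, $\sigma_{-x}=\sigma^{-x}$.
\end{proof}

\subsection{Deforming to large volume}

\begin{proposition}\label{flow}
For every $\sigma=(Z,\Pd)\in\Stab_\Lambda(\D)$, the path $Z_t\coloneqq Z\circ e^{-itH}$ lifts to a path $\sigma(t)$, $t\ge0$, starting at $\sigma$. It has the following properties.
\begin{enumerate}
\item $\sigma(t)$ is continuous in $(\sigma,t)$ and injective in $\sigma$, and $\res\sigma(t)=\res\sigma$.
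\item Every $m_{\sigma(t)}(E)$ is non-decreasing in $t$.
\item $\dist(\sigma(t),\sigma(t)^k)\le2n^2|k|/t$ for all $t>0$ and $k\in\mathbb Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F$ be $\sigma$-stable of phase $\phi$. For small rational $x>0$, it is stable for $\sigma_x=\sigma^x$, of phase $\ge\phi$ by Lemma \ref{bayer}. Differentiating at $x=0$ gives
\[\Im\frac{Z(Hv(F))}{Z(F)}\ge0.\]
This holds for every stability condition, and $\dot Z_t=-iZ_t\circ H$. So Lemma \ref{paths} gives the lift for all $t\ge0$, together with (2). The lift is the flow of a vector field, and $Z_t|_{\Lv}$ is constant. This gives (1).

For any $E$, the function $y\mapsto Z_y(E)$ is a polynomial of degree at most $n$. By (2), it is bounded on $[0,t]$ by $m_{\sigma(t)}(E)$. Markov's inequality bounds its derivative on $[0,t]$ by $2n^2m_{\sigma(t)}(E)/t$. Thus $\|Z_t\circ H\|_{\sigma(t)}\le2n^2/t$.

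By Proposition \ref{cont} and Lemma \ref{paths},
\[\dist(\sigma(t),\sigma(t)^x)\le(2n^2/t+o(1))|x|\quad\text{as }x\to0\text{ in }\Q.\]
Since $\dist(\sigma(t),\sigma(t)^k)\le j\dist(\sigma(t),\sigma(t)^{k/j})$, letting $j\to\infty$ proves (3).
\end{proof}

By Lemma \ref{bayer} and Proposition \ref{flow}(3), the slicing of $\sigma(t)$ satisfies the following condition once $t\ge2n^2$:
\[\Pd(\phi)\otimes L\subseteq\Pd[\phi,\phi+1]\quad\text{for all }\phi.\tag{$\dagger$}\]

\begin{lemma}\label{koszul}
Assume $(\dagger)$. For every divisor $T\in|L|$ on $S$ and every $s\in S$,
\[\Pd(\phi)\otimes\Ot_T\subseteq\Pd[\phi,\phi+1],\qquad\Pd(\phi)\otimes\Ot_s\subseteq\Pd(\ge\phi).\]
\end{lemma}

\begin{proof}
By \eqref{eq:swap}, $\Pd(\phi)\otimes L^{-1}\subseteq\Pd[\phi-1,\phi]$, which gives the first inclusion. The sheaf $\Ot_s$ is a summand of $\Ot_{T_1}\otimes\dots\otimes\Ot_{T_n}$ for suitable $T_j\in|L|$, which gives the second.
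\end{proof}

\subsection{Characterising stability conditions by the fibres}

The next result extends \cite[Section 3]{LMPSZ} from curves to bases of any dimension. We set $\phi^-(0)=+\infty$.

\begin{proposition}\label{unique}
Let $\sigma,\tau\in\Stab_\Lambda(\D)$ have the same central charge, and assume that
\begin{equation}\label{eq:same}
\phi^-_\sigma(E\otimes\Ot_s)=\phi^-_\tau(E\otimes\Ot_s)\quad\text{for all }E\in\D\text{ and }s\in S.
\end{equation}
Then $\sigma=\tau$.
\end{proposition}

\begin{proof}
By Proposition \ref{flow}(1), we may assume that both satisfy $(\dagger)$. We prove the statement for all pre-stability conditions satisfying $(\dagger)$, by induction on $n$. In the induction we allow disconnected varieties. If $n=0$, then \eqref{eq:same} says that $\phi^-_\sigma=\phi^-_\tau$ on all objects, so the slicings agree.

Let $n\ge1$, and let $i\colon T\hookrightarrow S$ be a general member of $|L|$. By Lemma \ref{koszul}, $i_*$ induces pre-stability conditions on $\D_T$ from $\sigma$ and from $\tau$. They have the same central charge and satisfy $(\dagger)$. They also satisfy \eqref{eq:same}, because for $E'\in\D_T$ and $s\in T$ we have
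\[(i_*E')\otimes\Ot_s\cong i_*(E'\otimes\Ot_s)\oplus i_*(E'\otimes\Ot_s)[1].\]
By induction they coincide. So $\sigma$ and $\tau$ assign the same phases to all objects $i_*E'$.

Let $E\in\Pd_\sigma(a)$ and $F\in\Pd_\tau(b)$ with $a>b+1$. We claim that $\Hom(E,F)=0$. The object $i_*i^*F$ lies in $\Pd_\tau[b,b+1]$, hence in $\Pd_\sigma[b,b+1]$. For $k\ge0$ we have $E\otimes L^k\in\Pd_\sigma(\ge a)$, so $\Hom(E\otimes L^k,i_*i^*F)=0$. The triangle $F\otimes L^{-1}\to F\to i_*i^*F$ then gives surjections
\[\Hom(E\otimes L^{k+1},F)\twoheadrightarrow\Hom(E\otimes L^k,F).\]
It remains to show that these groups vanish for $k\gg0$.

Put $K=f_*R\mathcal Hom(E,F)$. By Lemma \ref{koszul} and \eqref{eq:same}, $E\otimes\Ot_s\in\Pd_\tau(\ge a)$. Since $\Ot_s^\vee=\Ot_s[-n]$, we obtain
\[H^j(K\otimes\Ot_s)=\Hom(E\otimes\Ot_s,F[n+j])=0\quad\text{for all $j\le-n$ and all $s$}.\]
So $K$ is a bounded complex of vector bundles in degrees $>-n$. After twisting by $L^{-k}$ with $k\gg0$, each of these bundles has cohomology only in degree $n$. Hence $\Hom(E\otimes L^k,F)=H^0(S,K\otimes L^{-k})=0$, which proves the claim.

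The claim and its symmetric version give $\Pd_\tau(\phi)\subseteq\Pd_\sigma[\phi-1,\phi+1]$. Lemma \ref{gap} now shows that $\sigma=\tau$.
\end{proof}

\section{Support property}

\subsection{Support property for the pre-stability conditions on \texorpdfstring{$\C_S$}{C\_S}}

As in \cite{Ch}, we deduce the support property from a bound on masses.

\begin{proposition}\label{support}
The pre-stability condition $\sigma$ of Proposition \ref{lift} lies in $\Stab_{\Lambda_S}(\C_S)$.
\end{proposition}

\begin{proof}
We keep the notation of that proof. Iterating \eqref{eq:masslb} gives
\begin{equation}\label{eq:relmass}
m_{\sigma_\C}\big(p_*(E\otimes G)\big)\le C_G\,m_\sigma(E)\quad\text{for all }E\in\C_S,
\end{equation}
when $G=\iota^*q_*\Ot(-e)$ with $e\in\{0,1\}^r$. The objects $G\in D^b(S)$ that satisfy \eqref{eq:relmass} for some $C_G$ form a thick subcategory.

The bundles $\Ot(-e)$ generate $D^b((\PP^1)^r)$. So this subcategory contains $\iota^*q_*q^*\Ot(k)$, and hence its summand $\Ot_S(k)$, for every $k$. It is therefore all of $D^b(S)$. Applying the support property of $\sigma_\C$, with $G$ running through a basis of $\N(S)$, gives $\|v_S(E)\|\le C\,m_\sigma(E)$.
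\end{proof}

\subsection{Support property at large volume}

We return to the setting of Section 4. The idea is that, as $t\to\infty$, tensoring with a vector bundle multiplies masses by at most a constant times its rank, with the same constant for all bundles. We then apply this to tensor powers.

\begin{proposition}\label{small}
Let $\sigma\in\Stab_\Lambda(\D)$, and let $W\in\Hom(\Lambda,\Co)$ vanish on $\Lv$. Then
\[\lim_{t\to\infty}\|W\circ e^{-itH}\|_{\sigma(t)}=0.\]
\end{proposition}

\begin{proof}
Write $m_t=m_{\sigma(t)}$ and $v_t(E)=e^{-itH}v(E)\in\Lambda_\Co$, and fix a norm on $\Lambda_\Co$. The constants $C_j$ below depend only on $\sigma$, $n$ and this norm.

\textbf{Step 1: a uniform support property.} Let $k$ be an integer with $0\le k\le t$. By Proposition \ref{flow},
\[\|e^{kH}v(E)\|\le C_0\,m_0(E\otimes L^k)\le C_0\,m_t(E\otimes L^k)\le C_0e^{2n^2}m_t(E).\]
The function $k\mapsto e^{kH}v(E)$ is a polynomial of degree at most $n$. For $t\ge n$, we interpolate it at the points $j\lfloor t/n\rfloor$, $0\le j\le n$, and evaluate at $-it$. This gives
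\begin{equation}\label{eq:uniform}
\|v_t(E)\|\le C_1\,m_t(E).
\end{equation}

\textbf{Step 2: tensoring with a vector bundle.} Let $G$ be a vector bundle of rank $r\ge1$ on $S$. A globally generated bundle of rank $r$ is generated by $r+n$ sections. So there is an exact sequence
\[U_n\to\dots\to U_0\to G\to0,\qquad U_0=(L^{-k_0})^{\oplus(r+n)},\quad U_j=(L^{-k_j})^{\oplus2n}\ \ (j\ge1).\]
The complex $U_\bullet$ has cohomology only in degrees $0$ and $-n$. Since $\operatorname{Ext}^{n+1}$ vanishes on $S$, the bundle $G$ is a summand of $U_\bullet$.

The integers $k_j$ do not depend on $t$. So for $t$ large in terms of $G$, Proposition \ref{flow}(3) gives $m_t(E\otimes L^{-k_j})\le2m_t(E)$ for all $E$ and $j$. Therefore $m_t(E\otimes G)\le2(r+n+2n^2)\,m_t(E)$. Put $\gamma=[G]/r\in\N(S)_\Q$. By \eqref{eq:uniform},
\begin{equation}\label{eq:gamma}
\|\gamma\cdot v_t(E)\|\le C_2\,m_t(E)\quad\text{for all $E$ and all $t\ge t(G)$}.
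\end{equation}
The constant $C_2$ does not depend on $G$.

\textbf{Step 3: tensor powers.} Fix $j\ge1$, and apply \eqref{eq:gamma} to $G^{\otimes k}$ for $k=0,j,\dots,nj$. Since $(\gamma-1)^{n+1}=0$, the function $k\mapsto\gamma^k\cdot v_t(E)$ is a polynomial of degree at most $n$. By interpolation, its derivative on $[0,nj]$ has norm at most $C_3\,m_t(E)/j$. Comparing $k=0$ with $k=1$ gives
\[\|(\gamma-1)\cdot v_t(E)\|\le\frac{C_3}{j}\,m_t(E)\quad\text{for all $E$ and all $t\ge t(G,j)$}.\]

The space $\Lv_\Co$ is the common kernel of finitely many operators $\gamma_a-1$ of this form. Hence $W=\sum_aW_a\circ(\gamma_a-1)$ for some $W_a\in\Hom(\Lambda,\Co)$. As $j$ is arbitrary, the proposition follows.
\end{proof}

\section{Topological description of \texorpdfstring{$\Stab_\Lambda(\D)$}{Stab(D)}}

We write $\sigma\sim\tau$ if the central charges of $\sigma$ and $\tau$ agree on $\Lv$ and \eqref{eq:same} holds.

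\begin{lemma}\label{fibre}
The equivalence classes of $\sim$ are contractible, and they are the non-empty fibres of $\res$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the class of $\sigma=(Z,\Pd)$, and let $K\subseteq\Sigma$ be compact. Each $\tau\in K$ has central charge $Z+W_\tau$, where $W_\tau$ vanishes on $\Lv$. In the space of such functionals, choose a ball $B$ centred at $0$ that contains all the $W_\tau$.

This space is finite-dimensional. So by Proposition \ref{small}, there is $t$ such that $\|W\circ e^{-itH}\|_{\sigma(t)}<\sin(\pi/10)$ for all $W\in B$. Theorem \ref{deform} gives a continuous map $\beta\colon B\to\Stab_\Lambda(\D)$ with $\beta(0)=\sigma(t)$, such that $\beta(W)$ has central charge $(Z+W)\circ e^{-itH}$. By Corollary \ref{restrict}, $\beta(B)\subseteq\Sigma$.

For $\tau\in K$, both $\tau(t)$ and $\beta(W_\tau)$ lie in $\Sigma$, and they have the same central charge. By Proposition \ref{unique}, they are equal. The flow is therefore a homotopy, inside $\Sigma$, from the inclusion of $K$ to a map that factors through $B$. So $\Sigma$ is path-connected and all its homotopy groups vanish.

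By Corollary \ref{restrict}, $\res$ is then constant on $\Sigma$. Conversely, $\res\sigma=\res\tau$ implies $\sigma\sim\tau$. Hence $\Sigma$ is a fibre of a submersion. It is thus a manifold, and so it is contractible.
\end{proof}

A surjective submersion with contractible fibres is a Serre fibration; see \cite{Me} or \cite[Lemma 2.2]{We}. It is then a weak equivalence between manifolds, and hence a homotopy equivalence. Corollary \ref{restrict}, Proposition \ref{unique} and Lemma \ref{fibre} now give the main theorem.

\begin{theorem}\label{main}
The map $\res\colon\Stab_\Lambda(\D)\to\Stab_{\Lv}(\D_0)$ is a submersion. The central charge identifies each non-empty fibre with a contractible open subset of an affine space. The map $\res$ is a Serre fibration and a homotopy equivalence onto its image, which is open.\qed
\end{theorem}

\begin{theorem}\label{kunneth}
Let $\C$ be a geometric category with numerical lattice $\Lambda$. Every $\sigma\in\Stab_{\Lambda_S}(\C_S)$ restricts to a unique $\sigma_\C\in\Stab_\Lambda(\C)$. The map $\sigma\mapsto\sigma_\C$ is a surjective Serre fibration and a homotopy equivalence.
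\end{theorem}

\begin{proof}
The vertical sublattice of $\Lambda_S$ consists of the maps $G\mapsto\rk(G)\lambda$ with $\lambda\in\Lambda$. We identify it with $\Lambda$, so that $v_S(F\boxtimes\Ot_s)=v(F)$.

Let $t\ge2n^2$. By Lemma \ref{koszul}, each functor $-\boxtimes\Ot_s$ induces from $\sigma(t)$ a stability condition on $\C$. By Lemma \ref{rigid}, it does not depend on $s$; call it $\sigma_\C$. Since $\res\sigma(t)=\res\sigma$, the stability condition $\sigma$ restricts to $\sigma_\C$. This property determines the central charge and all phases of $\sigma_\C$, so $\sigma_\C$ is unique.

The map $\sigma\mapsto\sigma_\C$ does not increase $d$, and on central charges it is a linear surjection. So it is a submersion. It is surjective by Propositions \ref{lift} and \ref{support}. The objects $E\otimes\Ot_s$ are exactly the objects $F\boxtimes\Ot_s$, so the fibres are the classes of $\sim$. They are contractible by Lemma \ref{fibre}.
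\end{proof}

\begin{corollary}\label{triples}
Let $S$ have finite Albanese morphism, and let $Q$ be a Dynkin quiver. The numerical stability manifold of the bounded derived category of representations of $Q$ in $\operatorname{Coh}(S)$ is non-empty and contractible. For holomorphic triples it has dimension $2\rk\N(S)$.
\end{corollary}

\begin{proof}
The category $\C=D^b(\Co Q)$ is geometric \cite{Or}, and $\C_S$ is the category in the statement. Since $\C$ has a full exceptional collection, $v_S$ identifies $\N(\C_S)_\Q$ with $(\Lambda_S)_\Q$ for $\Lambda=\N(\C)$. The space $\Stab(\C)$ is non-empty and contractible \cite{QW,PSZ}. Now apply Theorem \ref{kunneth}.
\end{proof}

For a curve of positive genus, this gives the conclusion of the main theorem of \cite{MRR} without further hypotheses. Theorem \ref{kunneth} also carries over non-trivial topology. For example, if $Y$ is a general quintic threefold, then $\Stab_{\Lambda_S}(D^b(Y\times S))$ has infinitely many components, by \cite{No,OY}.

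Finally, let $A'\to A$ be an isogeny whose kernel $G$ acts on a variety $Y$. Let $\pi\colon Y\times A'\to X$ be the quotient by the diagonal action, so that $X$ maps to $A$. By Calabi's construction \cite{Ca}, the Albanese morphism of every variety with numerically trivial canonical class has this form. Let $\Lambda$ be the group of coinvariants $\N(Y)_G$ modulo torsion. We give $D^b(X)$ the lattice $v_{A'}\circ\pi^*$, with values in $\Lambda_{A'}$.

\begin{corollary}\label{twisted}
Restriction to a fibre is a homotopy equivalence from $\Stab_{\Lambda_{A'}}(D^b(X))$ onto the fixed locus $\Stab_\Lambda(D^b(Y))^G$.
\end{corollary}

\begin{proof}
The group $G$ acts trivially on $\Lambda$ and on $\Lambda_{A'}$. In particular, the fixed locus is a union of components. Since $\N(A)_\Q=\N(A')_\Q$, the vertical sublattice is again $\Lambda$.

We repeat the proof of Theorem \ref{kunneth} with the embeddings $Y\times\{a\}\hookrightarrow X$, $a\in A'$. This gives a submersion to $\Stab_\Lambda(D^b(Y))$ whose non-empty fibres are contractible. Its values do not depend on $a$, so they are $G$-invariant.

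Conversely, let $\sigma_Y$ be $G$-invariant, and choose $\sigma'\in\Stab_{\Lambda_{A'}}(D^b(Y\times A'))$ restricting to it. All $G$-translates of $\sigma'$ have the same central charge and the same restriction. So $\sigma'$ is invariant by Proposition \ref{unique}. Since $\pi^*\pi_*=\bigoplus_{h\in G}h^*$, the functor $\pi^*$ induces a stability condition on $X$. After dividing its central charge by $|G|$, it restricts to $\sigma_Y$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} D. Abramovich and A. Polishchuk, \emph{Sheaves of t-structures and valuative criteria for stable complexes}, J. Reine Angew. Math. 590 (2006).

\bibitem{BM} A. Bayer and E. Macr\`i, \emph{The space of stability conditions on the local projective plane}, Duke Math. J. 160 (2011).

\bibitem{BGP} S. Bradlow and O. Garc\'ia-Prada, \emph{Stable triples, equivariant bundles and dimensional reduction}, Math. Ann. 304 (1996).

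\bibitem{Br} T. Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. 166 (2007).

\bibitem{Ca} E. Calabi, \emph{On K\"ahler manifolds with vanishing canonical class}, in Algebraic Geometry and Topology, Princeton University Press, 1957.

\bibitem{Ch} Y. Cheng, \emph{A remark on the full support property}, arXiv:2608.14540.

\bibitem{DV} U. Dutta and N. Vilches, \emph{Contractibility of stability manifolds of surfaces fibered over curves of positive genus}, arXiv:2612.23461.

\bibitem{FLZ} L. Fu, C. Li and X. Zhao, \emph{Stability manifolds of varieties with finite Albanese morphisms}, Trans. Amer. Math. Soc. 375 (2022).

\bibitem{Ik} A. Ikeda, \emph{Mass growth of objects and categorical entropy}, Nagoya Math. J. 244 (2021).

\bibitem{JP} Z. Jiang and G. Pareschi, \emph{Cohomological rank functions on abelian varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).

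\bibitem{Ku} A. Kuznetsov, \emph{Base change for semiorthogonal decompositions}, Compos. Math. 147 (2011).

\bibitem{Li} C. Li, \emph{A remark on stability conditions on smooth projective varieties}, arXiv:2601.22994.

\bibitem{LMPSZ} C. Li, E. Macr\`i, A. Perry, P. Stellari and X. Zhao, \emph{Stability conditions on products of curves and Hilbert schemes of surfaces}, arXiv:2512.14207.

\bibitem{Liu} Y. Liu, \emph{Stability conditions on product varieties}, J. Reine Angew. Math. 770 (2021).

\bibitem{MRR} E. Mart\'inez-Romero, A. Rinc\'on-Hidalgo and A. R\"uffer, \emph{Bridgeland stability conditions on the category of holomorphic triples over curves}, arXiv:1905.04240.

\bibitem{Me} G. Meigniez, \emph{Submersions, fibrations and bundles}, Trans. Amer. Math. Soc. 354 (2002).

\bibitem{Mu} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981).

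\bibitem{No} A. Nordskova, \emph{Disconnected $\Stab(X)$ and infinitely many braid group orbits}, arXiv:2607.25391.

\bibitem{Or} D. Orlov, \emph{Smooth and proper noncommutative schemes and gluing of DG categories}, Adv. Math. 302 (2016).

\bibitem{OY} G. Ouchi and T. Yoshida, \emph{Disconnectedness of stability manifolds and their geometric loci, and separation of braid orbits of semiorthogonal decompositions}, arXiv:2610.41344.

\bibitem{PSZ} D. Pauksztello, M. Saor\'in and A. Zvonareva, \emph{Contractibility of the stability manifold for silting-discrete algebras}, Forum Math. 30 (2018).

\bibitem{Po} A. Polishchuk, \emph{Constant families of t-structures on derived categories of coherent sheaves}, Mosc. Math. J. 7 (2007).

\bibitem{Po2} A. Polishchuk, \emph{Phases of Lagrangian-invariant objects in the derived category of an abelian variety}, Kyoto J. Math. 54 (2014).

\bibitem{QW} Y. Qiu and J. Woolf, \emph{Contractible stability spaces and faithful braid group actions}, Geom. Topol. 22 (2018).

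\bibitem{Re} N. Rekuski, \emph{Contractibility of the geometric stability manifold of a surface}, preprint, 2023.

\bibitem{We} M. Weiss, \emph{What does the classifying space of a category classify?}, Homology Homotopy Appl. 7 (2005).

\end{thebibliography}

\end{document}
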